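# The Torelli groups of the known hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that K3^[2] is the only known deformation type of compact hyperkähler manifolds of complex dimension at least 4 whose Torelli group is finite. Equivalently, it is the only one whose Teichmüller space has finitely many components. We also give criteria that apply to arbitrary hyperkähler manifolds. They decide finiteness in dimension 4 and, when $b_2\ge4$, in dimension 6. Finally, we compute the rank of the Torelli group of the Kummer fourfold and of K3^[3].

## 1. Introduction

A *hyperkähler manifold* is a simply connected compact Kähler manifold $X$ for which $H^0(X,\Omega^2)$ is spanned by a symplectic form $\sigma$. We write $\dim_{\mathbb C}X=2n$ and always assume $n\ge2$. The known deformation types are $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10.

The *Torelli group* $\mathcal T(X)$ is the kernel of the action of $\pi_0\mathrm{Diff}^+(X)$ on $H^*(X;\mathbb Z)$. By Sullivan [Su], its quotient by a finite normal subgroup is a lattice in a unipotent group. We call the dimension of that group the *rank* of $\mathcal T(X)$. The rank is zero exactly when $\mathcal T(X)$ is finite.

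### Previous results

In his paper on the global Torelli theorem, Verbitsky [V2] stated that $\mathcal T(X)$ is always finite, so that the mapping class group is commensurable with a lattice in $SO(3,b_2-3)$. Kreck and Su [KS] showed that $\mathcal T(X)$ is infinite for $\mathrm{Kum}_2$ and finite for $\mathrm{K3}^{[2]}$.

The Torelli theorem was then restated by Verbitsky [V3] and Looijenga [Lo]. In particular, the Teichmüller space of hyperkähler complex structures has finitely many components if and only if $\mathcal T(X)$ is finite [V3, §3]. Hain [Ha] constructed Johnson homomorphisms for simply connected Kähler manifolds and found further threefolds with infinite Torelli group.

The examples of Kreck–Su and Hain all depend on odd cohomology, which $\mathrm{K3}^{[n]}$, OG6 and OG10 do not have. As far as I know, finiteness was undecided for $\mathrm{K3}^{[n]}$ with $n\ge3$ and for both O'Grady types.

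### New results

**Theorem A.** *Let $X$ be of type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 or OG10. Then $\mathcal T(X)$ is finite if and only if $X$ is of type $\mathrm{K3}^{[2]}$. For $\mathrm{K3}^{[n]}$ with $n\ge3$, for OG6 and for OG10, even the image of $\mathcal T(X)$ in the group of homotopy classes of self-equivalences is infinite.*

So for every known type except $\mathrm{K3}^{[2]}$, the Teichmüller space has infinitely many components. The mapping class group then has an infinite virtually nilpotent normal subgroup, and is not commensurable with a lattice in $SO(3,b_2-3)$.

Except for OG10, the infinite cases come from a general theorem. Let $\overline H=\bigoplus\overline H^{p,q}$ be the quotient of $H^*(X;\mathbb C)$ by the ideal generated by $H^2$.

**Theorem B.** *Let $X$ be any hyperkähler manifold.*

1. *We have $\operatorname{rank}\mathcal T(X)\ge\frac12\dim H^{\rm odd}(X;\mathbb Q)$.*
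2. *Suppose that $H^{\rm odd}(X;\mathbb Q)=0$, that $b_2\ge4$, and that $\overline H^{p,q}\ne0$ for some $p\ne q$. Let $\delta$ be the least $q$ for which this happens. If $\overline H^{\delta+2,\delta}\neq0$, then $\mathcal T(X)$ has infinite image in the group of homotopy classes of self-equivalences.*

**Corollary C.** *A hyperkähler fourfold has finite Torelli group if and only if $b_3=0$. For hyperkähler manifolds with $b_2\ge4$:*

1. *In every dimension, $h^{3,1}>h^{1,1}$ implies that $\mathcal T(X)$ is infinite.*
2. *In dimension 6, $\mathcal T(X)$ is finite if and only if $b_3=b_5=0$ and $h^{3,1}=h^{1,1}$.*
3. *In dimension 8, $\mathcal T(X)$ is infinite unless $\overline H^{p,q}=0$ for all $p\ne q$.*

Write $[\lambda]$ for the irreducible representation of $\mathfrak{so}(H^2(X;\mathbb C))$ with highest weight $\lambda$.

**Theorem D.**

1. *For $n\ge3$,*
$$\operatorname{rank}\mathcal T(\mathrm{K3}^{[n]})\ \ge\ d_{n-1}d_{n+1}-23\binom{2n+21}{22},\qquad d_k=\binom{k+22}{22}-\binom{k+20}{22}.$$
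*The right side is a polynomial of degree 42 in $n$.*
2. *Modulo a finite normal subgroup, $\mathcal T(\mathrm{K3}^{[3]})$ is free abelian of rank $2{,}457{,}113$. Its complexified Lie algebra is $[4,2]\oplus[2,2,1]\oplus[2,2]$.*
3. *The rank of $\mathcal T(\mathrm{Kum}_2)$ is $4898$.*

Theorem B(1) follows quickly from Sullivan's work. The main point is the case of even cohomology, where the mapping classes come from *quadratic identities between relations* of the cohomology ring.

For example, $\mathrm{K3}^{[3]}$ has classes $x,y\in H^2$ and $u_0,u_1\in H^4$ for which all six bracketed expressions in the polynomial identity
$$(x^2y^2)(xu_0)-(x^3y)(xu_1+yu_0)+(x^4)(yu_1)=0$$
are minimal relations. The identity has degree $\dim_{\mathbb R}X+2$. Section 2 shows that a nontrivial identity of exactly this degree gives a Torelli element of infinite order. Sections 3–5 construct such identities, and Section 6 proves Theorem D.

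We do not obtain a necessary and sufficient criterion in terms of Hodge numbers for hypothetical new types of dimension at least 8. The method also says nothing about the K3 surface, whose Torelli group was recently shown to be nontrivial by Kang, Park and Taniguchi [KPT].

## 2. The Lie algebra of the Torelli group

In this section $X$ is any simply connected compact Kähler manifold of real dimension $N\ge6$, and $A=H^*(X;\mathbb Q)$. Upper indices denote cohomological degree. Symmetric algebras and symmetric powers are taken in the graded sense.

### 2.1. Sullivan's theorem

Let $\mathcal M$ be the minimal model of $X$. We use the following form of [Su, Theorems 6.1, 10.3, 13.3]; see also [Ha, §§5–6].

**Theorem (Sullivan).** *The homotopy classes of automorphisms of $\mathcal M$ that act trivially on $A$ form a unipotent $\mathbb Q$-group $\mathcal U_h$. Its Lie algebra is*
$$\mathfrak u=\ker\big(H^0(\operatorname{Der}\mathcal M)\to\operatorname{Der}A\big).$$
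*There is an extension of unipotent groups $0\to\Delta\to\mathcal U\to\mathcal U_h\to1$, where*
$$\Delta=\operatorname{coker}\Big(H^{-1}(\operatorname{Der}\mathcal M)\to\bigoplus_iA^{4i-1},\quad\theta\mapsto(\theta\,p_i(X))_i\Big).$$
*The natural map $\mathcal T(X)\to\mathcal U_h(\mathbb Q)$ lifts to a homomorphism to $\mathcal U(\mathbb Q)$ with finite kernel and arithmetic image.*

The next lemma is Blanchard's argument [Bl].

**Lemma 2.1.** *Every derivation $\theta$ of $A$ of degree $-1$ is zero. Hence $\Delta=\bigoplus_iA^{4i-1}$.*

*Proof.* Extend scalars to $\mathbb R$, and let $\omega$ be a Kähler class. Then $\theta\omega\in A^1=0$. If $a\in A^k$ is primitive, then $\omega^{N/2-k+1}a=0$, and so $\omega^{N/2-k+1}\theta a=0$. Hard Lefschetz in degree $k-1$ gives $\theta a=0$. The class $\omega$ and the primitive classes generate $A$. ∎

### 2.2. André–Quillen homology

Write $A=S/I$, with $S=\operatorname{Sym}Z_0$ free on generators of degree at least 2. Extend this to a resolution
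$$\mathcal M=\operatorname{Sym}(Z_0\oplus Z_1\oplus Z_2\oplus\cdots)\longrightarrow A.$$
The lower index is the *resolution degree*. The differential lowers it by one and raises the cohomological degree by one. We have $\mathcal M_0=S$, $H_0(\mathcal M)=A$, and $H_s(\mathcal M)=0$ for $s>0$.

If $Z_0$ is a minimal space of generators, we can take the differential to be decomposable. This *minimal resolution* is the bigraded model of Halperin and Stasheff [HS]. Since $X$ is formal [DGMS], it is the minimal model of $X$.

Let $L=A\otimes_{\mathcal M}\Omega^1_{\mathcal M}$, so that $L_s\cong A\otimes Z_s$, and put $D_s=H_s(L)$. These are the André–Quillen homology groups of $A$ with coefficients in $A$. They do not depend on the presentation or the resolution, and they commute with extension of scalars [Qu]. Their connection with self-equivalences is well known; see [BL].

**Proposition 2.2.** *There is a Lie algebra grading $\mathfrak u\cong\bigoplus_{s\ge1}(D_s^N)^*$. Consequently*
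$$\operatorname{rank}\mathcal T(X)=\sum_i b_{4i-1}(X)+\sum_{s\ge1}\dim D_s^N.\tag{1}$$

*Proof.* Use the minimal resolution. The module $\Omega^1_{\mathcal M}$ is semifree, so
$$\operatorname{Der}\mathcal M\to\operatorname{Der}(\mathcal M,A)=\operatorname{Hom}_A(L,A)$$
is a quasi-isomorphism. By Poincaré duality, composition with $\int_X$ identifies $\operatorname{Hom}_A(L,A)^k$ with $(L^{N-k})^*$. Therefore
$$H^0(\operatorname{Der}\mathcal M)\cong\bigoplus_{s\ge0}(D_s^N)^*.$$

The summand with index $s$ is represented by derivations that lower the resolution degree by $s$, so this is a Lie algebra grading. The summand with $s=0$ is the space of degree zero derivations of $A$. The other summands act trivially on $H(\mathcal M)=H_0(\mathcal M)$. This identifies $\mathfrak u$. Formula (1) follows from Sullivan's theorem and Lemma 2.1. ∎

Define the space of quadratic identities of degree $N+2$ by
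$$B=\ker\big((\operatorname{Sym}^2_SI)^{N+2}\xrightarrow{\ \text{multiplication}\ }S^{N+2}\big).$$
Regard $\mathcal M_+=\bigoplus_{s\ge1}\mathcal M_s$ as the quotient complex $\mathcal M/\mathcal M_0$. It has the subcomplex
$$\mathcal N=I\cdot\mathcal M_++\mathcal M_+\cdot\mathcal M_+.$$

**Lemma 2.3.** *For any presentation and resolution as above:*

1. *$D_2^N\cong B$, and this space embeds in $H_1(\mathcal N)^{N+1}$.*
2. *$D_s^N\cong H_{s-1}(\mathcal N)^{N+1}$ for $s\ge3$.*
3. *There is an exact sequence $0\to D_1^N\to(I/I\!\cdot\!I)^{N+1}\to(A\otimes Z_0)^{N+1}\to0$.*

For ordinary commutative rings, the description in (1) goes back to Simis and Vasconcelos [SV]. A kernel of the same kind is the domain of the Bianchi–Massey tensor of Crowley and Nordström [CN].

*Proof.* The universal derivation identifies $\mathcal M_+/\mathcal N$ with $L/L_0$. We have $H_s(\mathcal M_+)=0$ for $s\ge2$, and the differential identifies $H_1(\mathcal M_+)$ with $I$. The long exact homology sequence gives (2), together with an exact sequence
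$$0\to D_2\to H_1(\mathcal N)\to I\to L_1/dL_2\to0.$$
The maps out of $D_2$ and out of $H_1(\mathcal N)$ each raise degree by one.

Now $\mathcal N_1=I\otimes_S\mathcal M_1$ and $\mathcal N_2=I\mathcal M_2+\mathcal M_1\mathcal M_1$. Dividing $\mathcal N_1$ by $d(I\mathcal M_2)$ gives $I\otimes_SI$. Dividing further by $d(\mathcal M_1\mathcal M_1)$ imposes graded commutativity. Thus $H_1(\mathcal N)\to I$ is the multiplication map $\operatorname{Sym}^2_SI\to I$. This proves (1), and shows that $L_1/dL_2$ is $I/I\!\cdot\!I$ with degrees lowered by one.

The map $L_1/dL_2\to L_0$ has kernel $D_1$ and cokernel $D_0$. The space $D_0^{N+1}$ is dual to the space of derivations of $A$ of degree $-1$, so it vanishes by Lemma 2.1. This proves (3). ∎

**Corollary 2.4.** *If $B\ne0$, then $\mathcal T(X)$ has infinite image in the group of homotopy classes of self-equivalences of $X$.*

*Proof.* The group $\mathcal U_h$ has positive dimension, and the image of $\mathcal T(X)$ in it is a lattice. ∎

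We will need degree bounds for the minimal resolution. They follow from this observation.

$(*)$ *If $0\ne z\in Z_s$ with $s\ge2$, then $dz\ne0$. Every monomial of $dz$ contains either a generator from $Z_{s-1}$ and a further factor of degree at least 2, or two generators from $Z_1\oplus\dots\oplus Z_{s-2}$.*

Indeed, boundaries are decomposable, so $dz=0$ would give a nonzero class in $H_s(\mathcal M)$. The second assertion holds because $dz$ is decomposable and has resolution degree $s-1$.

**Corollary 2.5.** *Suppose that $N=4n$, that $A^{\rm odd}=0$, and that a minimal presentation has $I^{\le2n}=0$. Then $\mathcal T(X)$ is finite.*

*Proof.* The ideal $I$ lies in degrees at least $2n+2$. By $(*)$ and induction, every $Z_s$ with $s\ge1$ lies in degrees at least $2n+1$. Hence $\mathcal N^{4n+1}=0$, and $D_s^{4n}=0$ for $s\ge2$. The remaining terms of (1) vanish by parity. ∎

## 3. The cohomology ring of a hyperkähler manifold

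From now on $X$ is hyperkähler and $N=4n$. We use complex coefficients. Put $A=H^*(X;\mathbb C)$, $V=A^2$ and $R=\operatorname{Sym}V$, and give $V$ the Beauville–Bogomolov form.

We use the following results of Verbitsky, Bogomolov and Looijenga–Lunts [V1, Bo, LL]. They are reviewed in [GKLR, §2].

* The Lie algebra $\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2\cong\mathfrak{so}(b_2+2)$ acts on $A$. The subspace $\mathfrak g_2\cong V$ acts by cup product.
* We have $\mathfrak g_0=\mathfrak{so}(V)\oplus\mathbb Ch$, where $h$ acts on $A^k$ by $k-2n$. The algebra $\mathfrak{so}(V)$ acts by derivations, and its action on $V$ is the standard one.
* One can choose standard weight coordinates $\varepsilon_1,\varepsilon_2,\dots$ for $\mathfrak{so}(V)$ such that $\sigma$ has weight $\varepsilon_1$ and the first weight coordinate on $H^{p,q}$ is $(p-q)/2$.
* Multiplication by $\sigma$ belongs to an $\mathfrak{sl}_2$-triple whose lowering operator lies in $\mathfrak g_{-2}$ and whose semisimple element acts on $H^{p,q}$ by $p-n$.
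* The kernel of $R\to A$ is generated by the powers $v^{n+1}$ of isotropic vectors $v$. These powers span the representation $[n+1]$.

We also use the standard fact that $\bigoplus_pH^{p,0}=\mathbb C[\sigma]/(\sigma^{n+1})$.

Let $P$ be the space of classes of positive degree that are killed by $\mathfrak g_{-2}$. Decompose it into irreducible homogeneous $\mathfrak{so}(V)$-modules $U_\alpha$. Complete reducibility gives a decomposition into irreducible $\mathfrak g$-modules
$$A=R\cdot1\oplus\bigoplus_\alpha R\cdot U_\alpha.\tag{2}$$
It respects the Hodge bigrading, and $\overline H\cong\mathbb C\oplus P$. We write $V_\mu$ for the irreducible $\mathfrak g$-module with highest weight $\mu=(\mu_0,\mu_1,\dots)$. For example, $R\cdot1=V_{(n)}$.

A nonzero $w\in P^{p,q}$ is a lowest weight vector, of weight $p-n$, for the $\mathfrak{sl}_2$-triple of $\sigma$. Hence $p\le n$, and
$$\sigma^kw=0\iff k>n-p.\tag{3}$$
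Since $P^{p,0}=0$, Hodge symmetry gives
$$P^{p,q}\ne0\ \Longrightarrow\ 1\le p,q\le n.\tag{4}$$
Also $P^2=0$ and $A^4=\operatorname{Sym}^2V\oplus P^4$, so
$$\dim P^{3,1}=h^{3,1}-h^{1,1}.\tag{5}$$

We use the presentation
$$S=\operatorname{Sym}(V\oplus P)\longrightarrow A,$$
with kernel $I$. It need not be minimal, but it is $\mathfrak{so}(V)$-equivariant and bigraded. Let $S^+$ be the ideal of elements of positive degree.

Fix bases of weight vectors in $V$ and in each $U_\alpha$, with $\sigma$ among them. Let $\operatorname{ev}:S\to\mathbb C$ be the algebra homomorphism that sends $\sigma$ to 1 and all other basis vectors to 0. The only monomial of type $(2k,0)$ is $\sigma^k$, and it is nonzero in $A$ for $k\le n$. Therefore
$$\operatorname{ev}(I^{\le2n})=0.\tag{6}$$

Finally, we will use the *polarization operator*
$$\pi:\operatorname{Sym}^iV\otimes\operatorname{Sym}^jV\to\operatorname{Sym}^{i+1}V\otimes\operatorname{Sym}^{j-1}V,\qquad f\otimes v^j\mapsto j\,fv\otimes v^{j-1}.$$
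It is the raising operator of $\mathfrak{sl}_2$ acting on $\operatorname{Sym}(V\otimes\mathbb C^2)$, applied in weight $i-j$. It is therefore injective when $i<j$.

## 4. A quadratic identity between relations

In this section we assume that $A^{\rm odd}=0$ and $b_2\ge4$.

Put $x=\sigma$, and let $y\in V$ be the basis vector of weight $\varepsilon_2$. The plane $W=\langle x,y\rangle$ is isotropic, so
$$\operatorname{Sym}^kW\subset I\qquad(k\ge n+1).\tag{7}$$
The root $\varepsilon_1-\varepsilon_2$ gives an action of $SL(W)$ on $S$ by algebra automorphisms preserving $I$. Let $\tau\in SL(W)$ send $x$ to $y$ and $y$ to $-x$.

Let $U$ be a nontrivial module among the $U_\alpha$. Let $u$ be its basis vector of highest weight. Denote the weight of $u$ by $(\mu_1,\mu_2,\dots)$ and its Hodge type by $(p,q)$. Then $\mu_1=(p-q)/2$ is a positive integer, and $|\mu_2|\le\mu_1$. By (3), we have a relation
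$$e=x^{n-p+1}u\in I^{2n+2-2\mu_1}.\tag{8}$$

Call a linear form $\varphi:I^{\le2n}\to\mathbb C$ *admissible* if
$$\varphi(fr)=\operatorname{ev}(f)\varphi(r)$$
for all homogeneous $f\in S$ and $r\in I$ with $\deg f+\deg r\le2n$.

**Proposition 4.1.** *If there is an admissible $\varphi$ with $\varphi(\tau e)\ne0$, then $B\ne0$.*

*Proof. Step 1: an element of $B$.* The vector $u$ is a highest weight vector for $SL(W)$, of weight $\mu_1-\mu_2$. So if $g\in SL(W)$ satisfies $gx=sx+ty$, then $gu=u(s,t)$, where $u(s,t)$ is a homogeneous polynomial of degree $\mu_1-\mu_2$ with coefficients in $U$. Hence
$$ge=(sx+ty)^{n-p+1}u(s,t)=\sum_{i=0}^me_i\,s^{m-i}t^i,\qquad m=n-p+1+\mu_1-\mu_2.$$
The second equality defines the $e_i$ and holds in $S[s,t]$. All $e_i$ lie in $I^{2n+2-2\mu_1}$, and $e_m=\tau e$. By (4),
$$m\le n-p+1+2\mu_1=n-q+1\le n.$$

Substitute $s=-y$ and $t=x$. Since $n-p+1\ge1$, we obtain
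$$\sum_ie_i(-y)^{m-i}x^i=0\quad\text{in }S.$$
Put $f_i=(-y)^{m-i}x^{\,n+\mu_1-m+i}$. By (7), $f_i\in I^{2n+2\mu_1}$. Writing $\odot$ for the product in $\operatorname{Sym}^2_SI$, we conclude that
$$z=\sum_{i=0}^me_i\odot f_i\in(\operatorname{Sym}^2_SI)^{4n+2}$$
belongs to $B$.

*Step 2: $z\ne0$.* Extend $\varphi$ by zero in degrees above $2n$. For homogeneous $r,r'\in I$ whose degrees add up to $4n+2$, put
$$\Phi(r,r')=\varphi(r)\operatorname{ev}(r')+\varphi(r')\operatorname{ev}(r).$$
This is symmetric. To see that it descends to $(\operatorname{Sym}^2_SI)^{4n+2}$, it suffices to check
$$\varphi(fr)\operatorname{ev}(r')=\varphi(r)\operatorname{ev}(fr')$$
whenever $\deg f+\deg r+\deg r'=4n+2$. If $\deg r'\le2n$, both sides vanish by (6). Otherwise $\deg r'\ge2n+2$, so $\deg f+\deg r\le2n$, and the equality is admissibility.

Again by (6), $\operatorname{ev}(e_i)=0$ for all $i$. Also $\operatorname{ev}(f_i)=0$ for $i<m$, while $\operatorname{ev}(f_m)=1$. Therefore $\Phi(z)=\varphi(\tau e)\ne0$. ∎

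The next lemma shows that $e$ is a minimal relation when $q$ is as small as possible. It needs no knowledge of the products of classes in $P$.

**Lemma 4.2.** *Let $\delta$ be as in Theorem B. If $q=\delta$, then $e\notin S^+I$.*

*Proof.* Write $A=A'\oplus A''$, where $A''$ is the sum of the terms $R\cdot U_\alpha$ in (2) with $U_\alpha$ nontrivial, and $A'$ is the sum of the other terms. Both are bigraded $R$-modules.

Suppose that $U_\alpha$ is nontrivial. Its highest weight vector has type $(p',q')$ with $p'>q'\ge\delta$, and all its other Hodge types have second index greater than $q'$. The part of $R$ with second index zero is $\mathbb C[\sigma]$. It follows that $A''$ contains no nonzero class of type $(j,j)$ with $j\le\delta$. In other words,
$$H^{j,j}\subset A'\qquad(j\le\delta).\tag{9}$$

We claim that *for $k\le n-p$, the monomial $\sigma^ku$ has coefficient zero in every $r\in I$.* We may assume that $r$ has the same Hodge type as $\sigma^ku$, so its second index is $\delta$. The monomials of $r$ are of two kinds.

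* The monomial contains a basis vector $w$ of a nontrivial $U_\alpha$. The second index of $w$ is at least $\delta$, so all other factors have second index zero. The monomial is therefore a power of $\sigma$ times $w$.
* The monomial is $fc$, where $f\in R$ and $c$ is a product of basis vectors of trivial modules $U_\alpha$. Then $c$ has type $(j,j)$ with $j\le\delta$. By (9), the image of $fc$ lies in $A'$.

Project the equation $r=0$ in $A$ to the summand $R\cdot U$ of (2). The result is $\sigma^kw=0$, where $w\in U^{p,q}$ collects the coefficients of the monomials of the first kind that involve $U$. By (3), $w=0$. This proves the claim.

Now let $f\in S^+$ and $r\in I$. A contribution to the coefficient of $\sigma^{n-p+1}u$ in $fr$ requires a monomial of $r$ of one of two forms: $\sigma^ku$ with $k\le n-p$, or $\sigma^k$ with $k\le n-p+1\le n$. The claim excludes the first form and (6) excludes the second. So this coefficient vanishes on $S^+I$, whereas it equals 1 on $e$. ∎

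## 5. Proofs of Theorems A and B and Corollary C

### Proof of Theorem B

Poincaré duality in dimension $4n$ exchanges the degrees congruent to 1 and to 3 modulo 4. Hence $\sum_ib_{4i-1}=\frac12\dim A^{\rm odd}$, and part (1) follows from formula (1).

For part (2), choose $U=U_\alpha$ with $U^{\delta+2,\delta}\ne0$. By the minimality of $\delta$, its highest weight vector has type $(\delta+2,\delta)$. Thus $\mu_1=1$ and $e\in I^{2n}$.

By Lemma 4.2, $e\notin S^+I$. Since $\tau$ preserves $S^+I$, also $\tau e\notin S^+I$. Choose a linear form $\varphi$ on $I^{2n}$ that vanishes on $(S^+I)^{2n}$ and satisfies $\varphi(\tau e)=1$. Extend it by zero in lower degrees.

This form is admissible, because both sides of the admissibility equation vanish when $\deg f>0$. Proposition 4.1 and Corollary 2.4 complete the proof. ∎

### Proof of Corollary C

By Theorem B(1), we may assume throughout that $A^{\rm odd}=0$. In dimension 4 this is equivalent to $b_3=0$, and in dimension 6 to $b_3=b_5=0$.

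If $h^{3,1}>h^{1,1}$, then (4) and (5) show that Theorem B(2) applies with $\delta=1$. This proves (1) and the necessity in (2). If $n=4$, then (4) shows that every Hodge type $(p,q)$ of $P$ with $p>q$ has $p-q=2$. This proves (3).

For the two finiteness statements we show that $I^{\le2n}=0$. The generators of $S$ have degree at most $2n$, so the presentation is then minimal and Corollary 2.5 applies.

For $n=2$, the assertion is the equality $A^4=\operatorname{Sym}^2V\oplus P^4$.

For $n=3$ and $h^{3,1}=h^{1,1}$, we have $P^4=P^{2,2}$. So each $U_\alpha\subset P^4$ is a trivial module $\mathbb Cc$. By (3), $\sigma c\ne0$. The equivariant map $V\to V\cdot c$ is therefore injective, since $V$ is irreducible. By (2), the map
$$S^6=\operatorname{Sym}^3V\oplus(V\otimes P^4)\oplus P^6\to A^6$$
is injective. In lower degrees the argument is the same as for $n=2$. ∎

### Proof of Theorem A

**Type $\mathrm{K3}^{[2]}$.** Here $b_3=0$, so $\mathcal T(X)$ is finite by Corollary C. This case is due to Kreck and Su.

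**Type $\mathrm{Kum}_n$.** Here $b_3=8$ for every $n\ge2$ [GS], so Theorem B(1) applies.

**Type $\mathrm{K3}^{[n]}$, $n\ge3$.** There is no odd cohomology, $h^{1,1}=21$ and $h^{3,1}=22$ [GS]. Theorem B(2) applies with $\delta=1$.

**Type OG6.** There is no odd cohomology, $h^{1,1}=6$ and $h^{3,1}=12$ [MRS]. Again Theorem B(2) applies with $\delta=1$.

**Type OG10.** Here $n=5$, $b_2=24$ and $b_8=22150$ [dCRS]. By [GKLR, Theorem 1.1],
$$A=V_{(5)}\oplus V_{(2,2)}.$$
So there is no odd cohomology, and $P=U\cong[2]\subset\operatorname{Sym}^2V$ lies in degree 6. The highest weight vector $u$ has type $(5,1)$, and the relation (8) is $e=xu\in I^8$. We construct an admissible form directly.

We have $I^{\le6}=0$ and $S^8=\operatorname{Sym}^4V\oplus(V\otimes U)$. Hence
$$\dim I^8=17550+24\cdot299-22150=2576=\dim[3].$$
Thus $I^8$ is the module generated by $e$. It is the image of $[3]\subset\operatorname{Sym}^3V$ under $\pi:\operatorname{Sym}^3V\to V\otimes\operatorname{Sym}^2V$.

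Under this identification, multiplication $V\otimes I^8\to\operatorname{Sym}^2V\otimes U$ is a restriction of
$$\pi:V\otimes\operatorname{Sym}^3V\to\operatorname{Sym}^2V\otimes\operatorname{Sym}^2V.$$
It is therefore injective.

Choose a linear form $\varphi$ on $I^8$ with $\varphi(\tau e)=1$. By the injectivity just proved, the formula $\varphi(vr)=\operatorname{ev}(v)\varphi(r)$ defines a linear form on $V\cdot I^8$. Extend it arbitrarily to $I^{10}$. The result is admissible, so Proposition 4.1 and Corollary 2.4 apply. ∎

## 6. Ranks: proof of Theorem D

### 6.1. The lower bound for $\mathrm{K3}^{[n]}$

Let $n\ge3$. By (5), $\dim P^{3,1}=1$. The nontrivial summand $U\subset P^4$ has highest weight $(1,\mu_2,\dots)$. If $\mu_2\ne0$, then $(1,-\mu_2,\dots)$ would be a second weight in $P^{3,1}$. Hence $U\cong V$.

The relation $e=x^{n-2}u$ generates a module $E\cong[n-1]$ in $I^{2n}$. The relation $x^{n+1}$ generates a module $F\cong[n+1]$ in $I^{2n+2}$. Their dimensions are $d_{n-1}$ and $d_{n+1}$.

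Neither generator lies in $S^+I$. For $e$ this is Lemma 4.2. For $x^{n+1}$ it holds because $\operatorname{ev}$ vanishes on $(S^+I)^{2n+2}$, by (6). Since $E$ and $F$ are irreducible, they embed in $I/S^+I$, in different degrees.

It follows that $E\otimes F$ embeds in $\operatorname{Sym}^2(I/S^+I)$, and hence in $(\operatorname{Sym}^2_SI)^{4n+2}$. Its image in $S$ lies in $\operatorname{Sym}^{2n-1}V\otimes U$, which has dimension $23\binom{2n+21}{22}$. This bounds $\dim B$ from below and proves Theorem D(1).

### 6.2. A consequence of Kostant's theorem

For the exact computations, $b_2$ is 23 or 7. Let $M_1,M_2$ be summands of (2), with lowest degree pieces $U_1,U_2$. Put $K_i=\ker(R\otimes U_i\to M_i)$.

**Lemma 6.1.** *The kernel of*
$$(K_1\otimes_RK_2)^{4n+2}\to R\otimes U_1\otimes U_2$$
*is $\bigoplus_\nu[\nu_0+1,\nu_1+1,\nu_3,\nu_4,\dots]$. The sum runs, with multiplicity, over the $\mathfrak g$-summands $V_\nu$ of $M_1\otimes M_2$ with $\nu_2=1$.*

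*Proof.* By dimension shifting, the kernel is the part of $\operatorname{Tor}_2^R(M_1,M_2)$ of internal degree $4n+2$. This Tor group is the Koszul homology of $M_1\otimes M_2$ for the operators $v\otimes1-1\otimes v$, with $v\in V$. Conjugating by $(-1)^{\lfloor\deg/2\rfloor}$ on $M_2$ identifies it with the Lie algebra homology $H_2(\mathfrak g_2,M_1\otimes M_2)$.

By Kostant's theorem [Ko], $H_2(\mathfrak g_2,V_\nu)$ is the irreducible $\mathfrak{so}(V)$-module $[\nu_0+1,\nu_1+1,\nu_3,\dots]$, and $h$ acts on it by $4-2\nu_2$. Its internal degree is therefore $4n+4-2\nu_2$. ∎

### 6.3. The type $\mathrm{K3}^{[3]}$

Here $A=V_{(3)}\oplus M$, where $M=V_{(1,1)}=\Lambda^2(\mathbb C\oplus V\oplus\mathbb C)$ [Ma, GKLR]. Thus
$$M^4=U\cong V,\qquad M^6\cong\Lambda^2V\oplus\mathbb C,\qquad M^8\cong V.$$
The presentation $S=\operatorname{Sym}(V\oplus U)$ is minimal.

**Relations in degrees 6 and 8.** We have $I^6=E\cong[2]\subset V\otimes U$. Multiplication $V\otimes E\to\operatorname{Sym}^2V\otimes U$ is injective, being a restriction of $\pi$. Its image is the whole kernel of $\operatorname{Sym}^2V\otimes U\to M^8$, since $23\cdot275=23\cdot276-23$.

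There is no nonzero equivariant map $\operatorname{Sym}^2U\to M^8$. Consequently
$$I^8=V\!\cdot\!E\ \oplus\ F\ \oplus\ G,$$
where $F=[4]\subset\operatorname{Sym}^4V$, and $G\subset\operatorname{Sym}^2U\oplus\operatorname{Sym}^4V$ is a submodule that projects isomorphically onto $\operatorname{Sym}^2U$.

**Only $s=2$ contributes to (1).** The space $Z_1$ lies in odd degrees at least 5. The space $Z_2$ lies in even degrees at least 8, because $V\otimes E\to I^8$ is injective. By $(*)$, every $Z_s$ with $s\ge3$ lies in degrees at least 9.

Hence the part of $\mathcal N^{13}$ of resolution degree at least 2 is $Z_1^5\otimes Z_2^8$. The differential is injective on it, as its component in $I^6\otimes Z_2^8$ shows. So $D_s^{12}=0$ for $s\ge3$. Also $D_1^{12}=0$ and $\Delta=0$ by parity.

The complexified Lie algebra of $\mathcal U$ is therefore $B^*$. It is abelian, because it is concentrated in one positive degree of the grading in Proposition 2.2.

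**Computation of $B$.** In degrees at most 8, the module $I$ is free on $E\oplus F\oplus G$. Thus
$$(\operatorname{Sym}^2_SI)^{14}=(V\otimes\operatorname{Sym}^2E)\oplus(E\otimes F)\oplus(E\otimes G).$$
The three summands map, respectively, to
$$\operatorname{Sym}^3V\otimes\operatorname{Sym}^2U,\qquad\operatorname{Sym}^5V\otimes U,\qquad(V\otimes\operatorname{Sym}^3U)\oplus(\operatorname{Sym}^5V\otimes U).$$

*First summand.* We have
$$M\otimes M=V_{(2,2)}\oplus V_{(2,1,1)}\oplus V_{(1,1,1,1)}\oplus V_{(2)}\oplus V_{(1,1)}\oplus\mathbb C.$$
By Lemma 6.1, the kernel of $V\otimes E\otimes E\to\operatorname{Sym}^3V\otimes U\otimes U$ is $[3,2]\oplus[2,2,1]$. This map splits into a symmetric and an alternating part.

Since $\Lambda^2E=[3,1]\oplus[1,1]$, the module $[2,2,1]$ does not occur in $V\otimes\Lambda^2E$. The module $[3,2]$ does occur there, and it does not occur in $\operatorname{Sym}^3V\otimes\Lambda^2U$. So the alternating part has kernel $[3,2]$, and the kernel on $V\otimes\operatorname{Sym}^2E$ is $[2,2,1]$.

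*Second summand.* We have
$$V_{(3)}\otimes M=V_{(4,1)}\oplus V_{(3,1,1)}\oplus V_{(3)}\oplus V_{(2,1)}.$$
By Lemma 6.1, the kernel on $E\otimes F$ is $[4,2]$.

*Third summand.* Identify $U$ with $V$. The component $E\otimes G\to V\otimes\operatorname{Sym}^3U$ is a restriction of the polarization
$$\operatorname{Sym}^2V\otimes\operatorname{Sym}^2V\to V\otimes\operatorname{Sym}^3V.$$
The kernel of this polarization is the space of algebraic curvature tensors, $[2,2]\oplus[2]\oplus\mathbb C$. Requiring the first factor to lie in $E$ says that the Ricci contraction vanishes, which leaves $[2,2]$. This module does not occur in $\operatorname{Sym}^5V\otimes U$, so the other component vanishes on it as well.

Altogether $B\cong[4,2]\oplus[2,2,1]\oplus[2,2]$, and this representation is self-dual. Weyl's dimension formula for $\mathfrak{so}(23)$ gives
$$\dim B=2{,}193{,}763+240{,}350+23{,}000=2{,}457{,}113.$$
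This proves Theorem D(2).

### 6.4. The type $\mathrm{Kum}_2$

Here $(b_2,b_3,b_4)=(7,8,108)$. A minimal space of generators is $V\oplus Y\oplus P^4$, where $Y=A^3$ and $\dim P^4=80$. We have $I^{\le4}=0$. The space $I^5=\ker(V\otimes Y\to A^5)$ has dimension 48. We evaluate the terms of (1).

**The Betti numbers** contribute $b_3+b_7=8$.

**The term $s=1$.** We have
$$(I/I\!\cdot\!I)^9=S^9=(\operatorname{Sym}^3V\otimes Y)\oplus(V\otimes Y\otimes P^4)\oplus\Lambda^3Y,$$
of dimension $672+4480+56=5208$. The space $(A\otimes Z_0)^9=(A^6\otimes Y)\oplus(A^5\otimes P^4)$ has dimension $56+640=696$. By Lemma 2.3, $\dim D_1^8=4512$.

**The term $s=2$.** The $\mathfrak{so}(9)$-module $A^{\rm odd}$ has dimension 16 and half-integral weights, so it is the spin representation. Its tensor square is $\bigoplus_{k=0}^4\Lambda^k\mathbb C^9$. By Lemma 6.1, the kernel of
$$I^5\otimes I^5\to\operatorname{Sym}^2V\otimes Y\otimes Y$$
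is $[2,2,1]\oplus[2,2]$. These summands have dimensions 378 and 168.

Split the map into its ordinary alternating and symmetric parts. Since $I^5$ has odd degree, $B$ is the kernel of the alternating part. That kernel has dimension at least $\binom{48}2-28\cdot28=344$. The kernel of the symmetric part has dimension at least $\binom{49}2-28\cdot36=168$. Both are submodules, so $B=[2,2,1]$ has dimension 378.

**The terms $s\ge3$.** By $(*)$, the spaces $Z_1$, $Z_2$ and $Z_{\ge3}$ lie in degrees at least 4, 5 and 6 respectively. The part of $\mathcal N^9$ of resolution degree at least 2 is therefore $Z_1^4\otimes(Z_1^5\oplus Z_2^5)$. The differential is injective on it, as its component in $I^5\otimes(Z_1^5\oplus Z_2^5)$ shows. These terms vanish by Lemma 2.3.

The rank is $8+4512+378=4898$. This proves Theorem D(3). ∎
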